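\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}

\title[A characterization of optimal discrete weights]{A characterization of optimal discrete Hardy--Rellich--Birman weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all optimal discrete Hardy--Rellich--Birman weights on the half-line, for every order $\ell\in\N$ and every exponent $p>1$. A nonnegative sequence is an optimal weight if and only if its Euler--Lagrange equation has a positive solution $\g$ for which $\sum n^{\ell p-2}\g_n^{-p}$ and $\sum n^{-\ell p}\g_n^{p}$ both diverge. This replaces the sufficient conditions of \v{S}tampach and Waclawek by necessary and sufficient ones. The criticality test extends to a real order $\alpha>0$ exactly when $\alpha+p>2$. As applications, we obtain an optimal improvement of Knopp's inequality for all $\alpha>0$ and $p>1$, find the sharp second term of a weight at infinity, and disprove a conjecture of \v{S}tampach and Waclawek.
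\end{abstract}

\maketitle

\section{Introduction}

The constant in Hardy's inequality
\[
\sum_{n=1}^{\infty}|u_n-u_{n-1}|^2\geq\frac14\sum_{n=1}^{\infty}\frac{|u_n|^2}{n^2},\qquad u_0=0,
\]
is sharp, and yet the weight can be enlarged. Keller, Pinchover, and Pogorzelski~\cite{KPP1} replaced $1/(4n^2)$ by $-\Delta\sqrt n/\sqrt n$, where $\Delta u_n=u_{n-1}-2u_n+u_{n+1}$, and proved that the new weight is optimal in a strong sense. The higher-order inequalities, named after Rellich and Birman, have optimal discrete weights as well, and in fact many of them. The purpose of this article is to find them all.

Throughout, $\alpha>0$, $p>1$, and $q:=p/(p-1)$. Sequences are indexed by $\N=\{1,2,\dots\}$ and extended by zero to the left. For $\gamma\in\R$, put
\[
\nabla^{\gamma}u_n:=\sum_{j=0}^{n-1}(-1)^j\binom{\gamma}{j}u_{n-j}.
\]
These operators satisfy $\nabla^{\gamma}\nabla^{\gamma'}=\nabla^{\gamma+\gamma'}$ and $\nabla^1u_n=u_n-u_{n-1}$. We study the inequality
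\begin{equation}\label{eq:main}
\sum_{n=1}^{\infty}|\nabla^{\alpha}u_n|^p\geq\sum_{n=1}^{\infty}\rho_n|u_n|^p .
\end{equation}
For $p=2$, Parseval's identity shows that the left-hand side is the quadratic form of $(-\Delta)^{\alpha}$ compressed from $\mathbb Z$ to $\N$. The Hardy, Rellich, and Birman cases are $\alpha=\ell\in\N$ with $\ell=1$, $\ell=2$, and $\ell\geq3$. In~\cite{SW1,SW2}, sequences start at the index $\ell$ rather than $1$. This shift affects none of our criteria.

\subsection{State of the art}

Improved discrete Rellich weights were found by Gerhat, Krej\v{c}i\v{r}\'ik, and \v{S}tampach~\cite{GKS} and by Huang and Ye~\cite{HY}. The first optimal weights of order $\ell\geq2$ are due to \v{S}tampach and Waclawek~\cite{SW1}. Their main theorem, \cite[Thm.~3]{SW1}, concerns $p=2$ and weights of the form $(-\Delta)^{\ell}\g/\g$. It assumes sign conditions on the differences of $\g$ of intermediate orders, together with an expansion
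\begin{equation}\label{eq:expansion}
\g_n=\sum_{j=0}^{2\ell}c_jn^{\ell-j-s}+O(n^{-\ell-1-s}),\qquad c_0\neq0,\quad 0<s<1.
\end{equation}
It yields criticality for $s\geq1/2$, optimality near infinity for $s=1/2$ and, under additional strict inequalities, non-attainability for $s\leq1/2$.

The same authors have since gone further in two directions. In~\cite{SW2}, they treat all $p>1$ and $\ell\in\N$ under hypotheses of the same kind. In~\cite{SW3}, they find an explicit optimal weight for $p=2$ and every real $\alpha>0$. These works provide sufficient conditions and examples. We know of no characterization of optimal weights for any order $\alpha>1$, and of no optimal weight in~\eqref{eq:main} when $p\neq2$ and $\alpha\notin\N$.

Both gaps are addressed below. In the setting of~\cite{SW1}, the result reads as follows: \emph{a sequence $\rho\geq0$ is an optimal weight if and only if the equation $(-\Delta)^{\ell}\g=\rho\g$ has a positive solution on $\N$ with}
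\[
\sum_{n=1}^{\infty}\frac{n^{2\ell-2}}{\g_n^2}=\infty\quad\text{and}\quad\sum_{n=1}^{\infty}\frac{\g_n^2}{n^{2\ell}}=\infty .
\]
No sign condition on intermediate differences and no asymptotic expansion is assumed.

\subsection{Organization of the paper}

Theorems~\ref{thm:1}--\ref{thm:5} are stated in Subsection~\ref{subsec:main}, and the sources of the method are discussed in Subsection~\ref{subsec:conn}. Section~\ref{sec:proofs} contains the proofs. Section~\ref{sec:families} treats a logarithmic refinement and a conjecture from~\cite{SW2}. Two elementary lemmas are proved in the appendix.

\subsection{Main results}\label{subsec:main}

Let $C_0^M$ be the space of finitely supported complex sequences that vanish for $n<M$, and let $C_0:=C_0^1$. We use the notion of optimality from~\cite{SW1,SW2}.

\begin{defn}
A sequence $\rho\geq0$ is a \emph{weight} if~\eqref{eq:main} holds for all $u\in C_0$. A weight $\rho$ is
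\begin{enumerate}[i)]
\item \emph{critical} if the only weight $\tilde\rho\geq\rho$ is $\rho$ itself;
\item \emph{non-attainable} if $u=0$ is the only complex sequence for which the two sides of~\eqref{eq:main} are finite and equal;
\item \emph{optimal near infinity} if there are no $M\in\N$ and $\varepsilon>0$ such that~\eqref{eq:main} holds on $C_0^M$ with $(1+\varepsilon)\rho$ in place of $\rho$.
\end{enumerate}
A weight with all three properties is \emph{optimal}.
\end{defn}

We write $A\lesssim B$ if $A\leq CB$ with $C$ independent of the indices and of the test sequences, and $A\asymp B$ if also $B\lesssim A$. The inverse $G:=\nabla^{-\alpha}$ and its transpose act by
\[
Gf_n=\sum_{k=1}^{n}a_{n-k}f_k,\qquad G^*\mu_k=\sum_{n=k}^{\infty}a_{n-k}\mu_n,\qquad a_j:=\frac{\Gamma(j+\alpha)}{\Gamma(\alpha)\,j!}\asymp(j+1)^{\alpha-1}.
\]
Whenever the series converge absolutely, we also set
\[
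\nabla_*^{\gamma}v_n:=\sum_{j=0}^{\infty}(-1)^j\binom{\gamma}{j}v_{n+j},\qquad
Lu:=\nabla_*^{\alpha}\bigl(|\nabla^{\alpha}u|^{p-1}\operatorname{sgn}\nabla^{\alpha}u\bigr).
\]
For $p=2$ and $\alpha=\ell\in\N$, we have $L=(-\Delta)^{\ell}$. Our parameter sequences are the following.

\begin{defn}
Let $\mu\geq0$ satisfy $0<\sum_n n^{\alpha-1}\mu_n<\infty$. The \emph{potential} with \emph{charge} $\mu$ is
\[
\g:=Gh,\qquad\text{where } h:=(G^*\mu)^{1/(p-1)}.
\]
We put $\rho(\g):=\mu/\g^{p-1}$.
\end{defn}

Since $h_1>0$, a potential is strictly positive. Moreover, $h=\nabla^{\alpha}\g$ and $\mu=L\g$. The last equality follows from Fubini's theorem, because $|\binom{\alpha}{j}|\lesssim(j+1)^{-\alpha-1}$ gives $\sum_{j\leq m}|\binom{\alpha}{j}|a_{m-j}\lesssim(m+1)^{\alpha-1}$. Thus $\rho(\g)=L\g/\g^{p-1}$, as in~\cite{SW1,SW2}.

A potential defines averages $\E_n$, with $\E_n1=1$, and a quadratic form $\cE$ on real sequences:
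\[
\E_n\varphi:=\frac1{\g_n}\sum_{k=1}^{n}a_{n-k}h_k\varphi_k,\qquad
\cE(\psi):=\sum_{n=1}^{\infty}\mu_n\min_{c\in\R}\sum_{k=1}^{n}a_{n-k}h_k(\psi_k-c)^2 .
\]
The minimum is attained at $c=\E_n\psi$. The first theorem shows that this quadratic form controls the remainder in~\eqref{eq:main} from both sides, for all $\alpha$ and $p$.

\begin{thm}\label{thm:1}
Let $\g$ be a potential and $f\in\ell^p(\N)$. Put $\varphi_k:=f_k/h_k$ if $h_k>0$, and $\varphi_k:=0$ otherwise. Then
\begin{equation}\label{eq:identity}
Q(f):=\sum_{n=1}^{\infty}|f_n|^p-\sum_{n=1}^{\infty}\rho_n(\g)|Gf_n|^p
=\sum_{k:\,h_k=0}|f_k|^p+\sum_{n=1}^{\infty}\mu_n\g_n\bigl(\E_n|\varphi|^p-|\E_n\varphi|^p\bigr).
\end{equation}
In particular, $\rho(\g)$ is a weight. If $f\geq0$, the last sum is comparable to $\cE(\varphi^{p/2})$, with constants depending only on $p$.
\end{thm}

Nothing is lost by considering only potentials.

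\begin{thm}\label{thm:2}
A sequence $\rho\geq0$ is a weight if and only if $\rho\leq\rho(\g)$ for some potential $\g$. Every critical weight equals $\rho(\g)$ for a potential $\g$, which is unique up to a positive factor.
\end{thm}

The next theorem is the central one. It decides each of the three properties from the size of
\[
w_n:=\frac{\g_n^{\,p}}{n^{\alpha p-1}}.
\]
The relevant conditions are
\begin{gather}
\sum_{n=1}^{\infty}\frac1{nw_n}=\infty,\tag{\textbf{B1}}\label{B1}\\
\sum_{n=1}^{\infty}\frac{w_n}{n}=\infty,\tag{\textbf{B2}}\label{B2}\\
\sup_{N}\frac1{w_N}\sum_{n=1}^{N}\frac{w_n}{n}=\infty\quad\text{and}\quad\sup_{N}\frac1{w_N}\sum_{n=N}^{\infty}\frac{w_n}{n}=\infty.\tag{\textbf{B3}}\label{B3}
\end{gather}

\begin{thm}\label{thm:3}
Let $\g$ be a potential.
\begin{enumerate}[{\upshape i)}]
\item Condition~\eqref{B1} implies that $\rho(\g)$ is critical. If $\alpha+p>2$, the converse holds. If $\alpha+p\leq2$, the converse fails for some potential.
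\item The weight $\rho(\g)$ is non-attainable if and only if $\nabla^{\alpha}\g\notin\ell^p(\N)$. This is implied by~\eqref{B2}, and is equivalent to~\eqref{B2} if $\alpha>1/p$.
\item If $\rho(\g)$ is critical and non-attainable, it is optimal near infinity. If $\alpha>1/p$, then $\rho(\g)$, critical or not, is optimal near infinity if and only if~\eqref{B3} holds.
\end{enumerate}
\end{thm}

Note that $\alpha>1/p$ implies $\alpha+p>2$. Hence, for $\alpha>1/p$, the optimal weights are exactly the sequences $\rho(\g)$, where $\g$ is a potential satisfying~\eqref{B1} and~\eqref{B2}. For integer orders, potentials can be removed from this statement.

\begin{thm}\label{thm:4}
Let $\alpha=\ell\in\N$ and $p>1$.
\begin{enumerate}[{\upshape i)}]
\item A positive sequence $\g$ is a potential if and only if $L\g\geq0$ and $\liminf_{n\to\infty}\g_n/n^{\ell}=0$.
\item A sequence $\rho\geq0$ is a critical weight if and only if the equation $L\g=\rho\g^{p-1}$ has a positive solution satisfying~\eqref{B1}. It is an optimal weight if and only if the equation has a positive solution satisfying~\eqref{B1} and~\eqref{B2}.
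\end{enumerate}
\end{thm}

We end with a concrete weight. Put $\kappa:=\Gamma(\alpha+1/q)/\Gamma(1/q)$. Knopp's inequality for Ces\`aro means of order $\alpha$, see~\cite{Kn,Ha}, states that
\begin{equation}\label{eq:knopp}
\sum_{n=1}^{\infty}|f_n|^p\geq\sum_{n=1}^{\infty}\left(\frac{\kappa\,\Gamma(n)}{\Gamma(n+\alpha)}\right)^{p}|Gf_n|^p,\qquad f\in\ell^p(\N).
\end{equation}

\begin{thm}\label{thm:5}
For all $\alpha>0$ and $p>1$, the sequence
\[
\rho^{(\alpha,p)}_n:=\left(\frac{\kappa\,\Gamma(n)}{\Gamma(n+\alpha-1/p)}\right)^{p-1}\sum_{j=0}^{\infty}(-1)^j\binom{\alpha}{j}\left(\frac{\Gamma(n+j-1/p)}{\Gamma(n+j)}\right)^{p-1}
\]
is an optimal weight, and $\rho^{(\alpha,p)}_n>\bigl(\kappa\,\Gamma(n)/\Gamma(n+\alpha)\bigr)^p$ for all $n\in\N$.
\end{thm}

\begin{rem}
We compare these statements with the earlier ones and record their limits.
\begin{enumerate}[a)]
\item Under the hypotheses of \cite[Thm.~3]{SW1}, the sequence $\g$ is a potential by Theorem~\ref{thm:4}, and $w_n\asymp n^{1-2s}$ by~\eqref{eq:expansion}. Conditions \eqref{B1}, \eqref{B2}, and \eqref{B3} then mean $s\geq1/2$, $s\leq1/2$, and $s=1/2$. So all three parts of that theorem follow, together with their converses. The abstract optimality theorem of~\cite{SW2} is likewise a special case, in which $w_n$ has a finite positive limit.
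\item The weight $\rho^{(\alpha,p)}$ is that of~\cite{SW2} for $\alpha\in\N$, and that of~\cite{SW3} for $p=2$.
\item Theorems~\ref{thm:2} and~\ref{thm:3} classify critical and optimal weights whenever $\alpha+p>2$. This includes all $\alpha>0$ if $p\geq2$. For $\alpha+p\leq2$, our only necessary and sufficient test of criticality is the variational one in Lemma~\ref{lem:null}.
\end{enumerate}
\end{rem}

\subsection{The method and connections to other works}\label{subsec:conn}

The proofs in~\cite{SW1,SW2,SW3} lower the order step by step, and each step requires a sign condition. We work instead with the inverse $G$, whose kernel is positive for every $\alpha$.

Several ingredients are known. That $\rho(\g)$ is a weight is the Schur test, and the first claim of Theorem~\ref{thm:2} is a version of its converse~\cite{Ga,HS}. Our potentials are discrete one-sided analogues of the nonlinear potentials of Havin and Maz'ya, see~\cite{AH}. The comparison behind Lemma~\ref{lem:jensen} is standard for Sobolev--Bregman forms~\cite{BJLP}; see also~\cite{Al}. Null sequences are a standard tool of criticality theory~\cite{KPP2}. For second-order and graph operators, null-criticality is known to imply optimality near infinity~\cite{KP,Fi}. The Gamma quotient and the use of logarithmic complete monotonicity in Theorem~\ref{thm:5} follow~\cite{SW2}.

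The closest precedent for Theorem~\ref{thm:4} is the characterization of optimal Hardy weights of Sturm--Liouville operators by divergent integrals, due to Pinchover and Versano~\cite{PV}. It is the continuous counterpart of the case $\ell=1$, $p=2$. Related series tests for half-linear second-order difference equations appear in~\cite{DF}. On graphs, Hake, Keller, and Pogorzelski use Green potentials to characterize positive criticality~\cite{HKP1} and to give sufficient conditions for null-criticality~\cite{HKP2}. The graph theory needs nonpositive off-diagonal entries, and $(-\Delta)^{\alpha}$ lacks this property for $\alpha>1$.

\section{Proofs}\label{sec:proofs}

The following two lemmas are proved in the appendix.

\begin{lem}\label{lem:jensen}
For a random variable $X\geq0$ with finitely many values,
\[
\E X^p-(\E X)^p\asymp\min_{c\in\R}\E(X^{p/2}-c)^2,
\]
with constants depending only on $p$.
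\end{lem}

\begin{lem}\label{lem:riesz}
If a real sequence $v$ tends to zero and $\mu:=\nabla_*^{\alpha}v\geq0$, then $v=G^*\mu$.
\end{lem}

\subsection{Proof of Theorem~\ref{thm:1}}

By Tonelli's theorem and $G^*\mu=h^{p-1}$, every sequence $\chi\geq0$ satisfies
\begin{equation}\label{eq:stationary}
\sum_{n=1}^{\infty}\mu_n\g_n\E_n\chi=\sum_{k=1}^{\infty}h_k^p\chi_k .
\end{equation}
For $\chi=|\varphi|^p$, the right-hand side is $\sum_{h_k>0}|f_k|^p$. If $\mu_n>0$, then $h_k>0$ for all $k\leq n$, so that $Gf_n=\g_n\E_n\varphi$. Hence $\rho_n(\g)|Gf_n|^p=\mu_n\g_n|\E_n\varphi|^p$ for all $n$, and~\eqref{eq:identity} follows. Jensen's inequality gives $Q\geq0$. Taking $f=\nabla^{\alpha}u$ with $u\in C_0$ shows that $\rho(\g)$ is a weight. The last claim is Lemma~\ref{lem:jensen} applied to each $\E_n$.\qed

\subsection{Proof of Theorem~\ref{thm:2}}

We first pass from $u$ to $f=\nabla^{\alpha}u$.

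\begin{lem}\label{lem:extend}
For $\rho\geq0$ and $M\in\N$, the following are equivalent:
\begin{enumerate}[{\upshape a)}]
\item \eqref{eq:main} holds for all $u\in C_0^M$;
\item $\sum\rho_n|Gf_n|^p\leq\|f\|_p^p$ for all $f\in\ell^p(\N)$ vanishing for $n<M$;
\item the inequality in {\upshape b)} holds for all nonnegative $f\in C_0^M$.
\end{enumerate}
\end{lem}

\begin{proof}
By translation, we may take $M=1$. Clearly b) implies a) and c). Also, c) implies b) by $|Gf|\leq G|f|$ and monotone convergence. If $v\in\ell^q(\N)$ annihilates $\nabla^{\alpha}C_0$, then $\nabla_*^{\alpha}v=0$, and Lemma~\ref{lem:riesz}, applied to the real and imaginary parts, gives $v=0$. So $\nabla^{\alpha}C_0$ is dense in $\ell^p(\N)$. If $\nabla^{\alpha}u^N\to f$ in $\ell^p(\N)$, then $u^N\to Gf$ pointwise. Thus a) implies b) by Fatou's lemma.
\end{proof}

A \emph{null sequence} is a sequence of nonnegative $f^N\in C_0$ with $f_1^N=1$ and $Q(f^N)\to0$.

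\begin{lem}\label{lem:null}
Let $\g$ be a potential. Every null sequence converges pointwise to $h/h_1$. The weight $\rho(\g)$ is critical if and only if a null sequence exists, that is, if and only if
\begin{equation}\label{eq:capacity}
\inf\{\cE(\psi)\mid 0\leq\psi\in C_0,\ \psi_1=1\}=0.
\end{equation}
\end{lem}

\begin{proof}
By Theorem~\ref{thm:1} and homogeneity, \eqref{eq:capacity} is equivalent to the existence of a null sequence. Let $f^N$ be one, and put $\psi^N:=(\varphi^N)^{p/2}$, so that $\cE(\psi^N)\to0$. If $h_k=0$, then $f_k^N\to0$ by~\eqref{eq:identity}. If $h_k>0$, there is $n\geq k$ with $\mu_n>0$, and the $n$th term of $\cE(\psi^N)$ dominates a fixed positive multiple of $(\psi_k^N-\psi_1^N)^2$. Hence $f^N\to h/h_1$.

If $\tilde\rho\geq\rho(\g)$ is a weight, Lemma~\ref{lem:extend} gives $(\tilde\rho_n-\rho_n(\g))(Gf^N_n)^p\leq Q(f^N)$. Since $Gf_n^N\to\g_n/h_1>0$, we get $\tilde\rho=\rho(\g)$.

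If no null sequence exists, there is $\varepsilon>0$ such that $Q(f)\geq\varepsilon f_1^p=\varepsilon(Gf_1)^p$ for all $0\leq f\in C_0$. By Lemma~\ref{lem:extend}, the first entry of $\rho(\g)$ can then be increased by $\varepsilon$.
\end{proof}

We now prove the theorem. If $0\leq\rho\leq\rho(\g)$, then $\rho$ is a weight by Theorem~\ref{thm:1}. Conversely, let $\rho$ be a weight. We may assume $\rho\neq0$. For large $N$, the maximum $\lambda_N$ of $\sum_{n\leq N}\rho_n|Gf_n|^p$ over the $\ell^p$-unit sphere of $\R^N$ lies in $(0,1]$, by Lemma~\ref{lem:extend}. It is attained at some $f^N\geq0$, which satisfies the Lagrange equations
\[
\sum_{n=k}^{N}a_{n-k}\rho_n(Gf_n^N)^{p-1}=\lambda_N(f_k^N)^{p-1},\qquad1\leq k\leq N.
\]
The left-hand side is positive for $k=1$, so we may rescale to $f_1^N=1$. For each $k$, there is $C_k$ with $a_{n-k}\leq C_ka_{n-1}$ for all $n\geq k$. Therefore $(f_k^N)^{p-1}\leq C_k$, and a subsequence converges pointwise to some $f\geq0$ with $f_1=1$.

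Put $\mu:=\rho(Gf)^{p-1}\neq0$. Fatou's lemma gives $G^*\mu\leq f^{p-1}$. In particular $G^*\mu_1<\infty$, so $\mu$ is the charge of a potential $\g$. Since $h\leq f$, we have $\g\leq Gf$, and so $\rho(\g)=\rho\,(Gf/\g)^{p-1}\geq\rho$.

If $\rho$ is critical, this forces $\rho=\rho(\g)$. Null sequences depend only on $\rho$, so $h/h_1$ is determined by $\rho$, by Lemma~\ref{lem:null}.\qed

\subsection{Proof of Theorem~\ref{thm:3}}

Put
\[
H_n:=\sum_{k=1}^{n}h_k,\qquad T_n:=\sum_{m=n}^{\infty}m^{\alpha-1}\mu_m,\qquad\beta_j:=2^{-j(p-1)}H_{2^j}^{\,p}\quad(j\geq0).
\]
We repeatedly use the estimate
\begin{equation}\label{eq:kernel}
a_{n-k}\asymp n^{\alpha-1}\qquad\text{for }1\leq k\leq\lceil n/2\rceil .
\end{equation}
The next lemma shows that potentials have enough regularity to make~\eqref{eq:expansion} unnecessary.

\begin{lem}\label{lem:est}
Every potential has the following properties.
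\begin{enumerate}[{\upshape a)}]
\item $T_n\lesssim(H_n/n)^{p-1}$.
\item Condition \eqref{B1} holds if and only if $\sum_j1/\beta_j=\infty$.
\item If $\alpha+p>2$, then $H_N-H_n\lesssim NT_n^{1/(p-1)}$ for $N\geq n$, and $H_{2n}\leq DH_n$ with a constant $D\geq1$.
\item If $\alpha>1/p$, then $\sum_{2^j<k\leq2^{j+1}}h_k^p\lesssim\beta_j$ and $\g_n\asymp n^{\alpha-1}H_n$. Moreover, $w_n\asymp\beta_j\asymp\beta_{j+1}$ for $2^j\leq n\leq2^{j+1}$.
\end{enumerate}
\end{lem}

\begin{proof}
a) By~\eqref{eq:kernel}, $h_k^{p-1}\gtrsim T_n$ for all $k\leq\lceil n/2\rceil$.

b) Let $I_j:=(2^j,2^{j+1}]\cap\N$ with $j\geq1$. By~\eqref{eq:kernel}, $\g_n\gtrsim2^{j(\alpha-1)}H_{2^{j-1}}$ on $I_j$. Since $\sum_{i<N}a_i\lesssim N^{\alpha}$, the mean of $\g$ over $I_j$ is $\lesssim2^{j(\alpha-1)}H_{2^{j+1}}$. These bounds and the convexity of $x\mapsto x^{-p}$ give
\[
\frac1{\beta_{j+1}}\lesssim\sum_{n\in I_j}\frac1{nw_n}\lesssim\frac1{\beta_{j-1}}.
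\]

c) We claim that, for each $\gamma>0$ with $(1-\alpha)\gamma<1$,
\begin{equation}\label{eq:mean}
\Bigl(\frac1n\sum_{n<k\leq2n}h_k^{(p-1)\gamma}\Bigr)^{1/\gamma}\lesssim T_n .
\end{equation}
The value $\gamma=1$ is admissible, so by monotonicity of power means we may assume $\gamma\geq1$. For $n<k\leq2n$, \eqref{eq:kernel} gives $h_k^{p-1}\lesssim T_n+\sum_{k\leq m\leq4n}a_{m-k}\mu_m$. By Minkowski's inequality, the $\gamma$-mean over $k$ of the last sum is at most
\[
\Bigl(\frac1n\sum_{i<3n}a_i^{\gamma}\Bigr)^{1/\gamma}\sum_{n<m\leq4n}\mu_m\lesssim n^{\alpha-1}\sum_{n<m\leq4n}\mu_m\lesssim T_n .
\]
This proves~\eqref{eq:mean}. If $\alpha+p>2$, we may take $\gamma=1/(p-1)$ and obtain $H_{2n}-H_n\lesssim nT_n^{1/(p-1)}$. Together with a), this gives $H_{2n}\leq DH_n$. Summing it over $n,2n,4n,\dots$ gives the other claim, because $T$ is nonincreasing.

d) Now $\gamma=q$ is admissible, and~\eqref{eq:mean} with a) gives
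\[
\sum_{m<k\leq2m}h_k^p\lesssim mT_m^q\lesssim m^{1-p}H_m^p .
\]
This contains the first claim. Take $m=\lceil n/2\rceil$. The terms with $k\leq m$ contribute $\asymp n^{\alpha-1}H_m$ to $\g_n=\sum_ka_{n-k}h_k$. By H\"older's inequality, the others contribute at most a constant times $(\sum_{i<n}a_i^q)^{1/q}m^{-1/q}H_m\lesssim n^{\alpha-1}H_m$. The remaining claims follow from the doubling property in c).
\end{proof}

To bound $\cE$ from below, assume $\alpha+p>2$. Let $k_0:=1$, and let $k_{s+1}$ be the least power of $2$ with $H_{k_{s+1}}\geq2DH_{k_s}$. This sequence is infinite if and only if $H$ is unbounded. Write $k_s=2^{j_s}$. For $n\geq2$, let $s(n)$ be the largest $s$ with $2k_s\leq n$. Minimality and doubling give
\begin{equation}\label{eq:stop}
H_{k_{s+1}}\leq2D^2H_{k_s},\qquad H_n\leq2D^3H_{k_{s(n)}}.
\end{equation}
For a real $\psi\in C_0$, put
\[
\tau_s:=T_{2k_s}H_{k_s},\qquad x_s:=\frac1{H_{k_s}}\sum_{k\leq k_s}h_k\psi_k .
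\]
Then $x_0=\psi_1$, and $x_s\to0$ if $H$ is unbounded.

\begin{lem}\label{lem:chain}
If $\alpha+p>2$, then $\cE(\psi)\gtrsim\sum_{s\geq1}\tau_s(x_s-x_{s-1})^2$. If in addition $H$ is unbounded, then $\beta_{j_{s+1}}\lesssim\tau_s\lesssim\beta_{j_s}$.
\end{lem}

\begin{proof}
Let $V_s:=\min_c\sum_{k\leq k_s}h_k(\psi_k-c)^2$. The minimum is attained at $c=x_s$, and $V_0=0$. Keeping only the terms with $k\leq k_{s-1}$, we get $V_s\geq V_{s-1}+H_{k_{s-1}}(x_s-x_{s-1})^2$. By~\eqref{eq:kernel} and~\eqref{eq:stop},
\[
\cE(\psi)\gtrsim\sum_{n\geq2}n^{\alpha-1}\mu_nV_{s(n)}=\sum_{s\geq1}T_{2k_s}(V_s-V_{s-1})\gtrsim\sum_{s\geq1}\tau_s(x_s-x_{s-1})^2 .
\]
The bound $\tau_s\lesssim\beta_{j_s}$ follows from Lemma~\ref{lem:est}\,a). Since $H_{2k_s}\leq DH_{k_s}\leq H_{k_{s+1}}/2$, Lemma~\ref{lem:est}\,c) gives $H_{k_{s+1}}\lesssim k_{s+1}T_{2k_s}^{1/(p-1)}$. With~\eqref{eq:stop}, this yields $\beta_{j_{s+1}}\lesssim\tau_s$.
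\end{proof}

i) \emph{Criticality.} Let $\chi_1,\chi_2,\dots\in C_0$ be nonincreasing with $\chi_j(1)=1$, let $z_j>0$, and set $\psi:=\sum_{j\leq J}z_j\chi_j$. Choosing $c=\psi_n$ in the definition of $\cE$ gives
\[
\cE(\psi)\leq\sum_{i,j\leq J}z_iz_jB_{ij},\qquad
B_{ij}:=\sum_{k<n}\mu_na_{n-k}h_k\bigl(\chi_i(k)-\chi_i(n)\bigr)\bigl(\chi_j(k)-\chi_j(n)\bigr).
\]
Since $\psi_1=\sum_{j\leq J}z_j$, condition~\eqref{eq:capacity} holds as soon as
\begin{equation}\label{eq:goal}
\sum_{j}z_j=\infty\quad\text{and}\quad\sum_{i\leq j\leq J}z_iz_jB_{ij}\lesssim\sum_{j\leq J}z_j .
\end{equation}

\emph{Step 1: sufficiency of~\eqref{B1}.} Let $\chi_j$ equal $1$ on $[1,2^j]$, vanish on $[2^{j+1},\infty)$, and be linear in between. For $i\leq j$, only pairs with $k<2^{i+1}$ and $n>2^j$ contribute to $B_{ij}$. For such pairs,
\[
a_{n-k}\bigl(\chi_j(k)-\chi_j(n)\bigr)\lesssim n^{\alpha-1}.
\]
If $n\geq2k$, this follows from~\eqref{eq:kernel}. Otherwise $n<2^{j+2}$, so $\chi_j(k)-\chi_j(n)\leq4(n-k)/n$, while $(n-k)a_{n-k}\lesssim n^{\alpha}$. By Lemma~\ref{lem:est}\,a) and $H_{2^j}\leq H_{2^{j+1}}$, it follows that
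\begin{equation}\label{eq:Bij}
B_{ij}\lesssim H_{2^{i+1}}T_{2^j}\lesssim2^{-(j-i)/q}\beta_{i+1}^{1/p}\beta_{j+1}^{1/q},\qquad i\leq j.
\end{equation}
For $z_j:=1/\beta_{j+1}$, we obtain
\[
z_iz_jB_{ij}\lesssim2^{-(j-i)/q}z_i^{1/q}z_j^{1/p}\leq2^{-(j-i)/q}(z_i+z_j).
\]
By Lemma~\ref{lem:est}\,b), condition~\eqref{B1} therefore implies~\eqref{eq:goal}.

\emph{Step 2: necessity for $\alpha+p>2$.} If~\eqref{B1} fails, then $\sum1/\beta_j<\infty$. So $H$ is unbounded, and $\sum1/\tau_s<\infty$ by Lemma~\ref{lem:chain}. The Cauchy--Schwarz inequality gives
\[
\psi_1^2=\Bigl(\sum_{s\geq1}(x_s-x_{s-1})\Bigr)^2\leq\sum_{s\geq1}\frac1{\tau_s}\,\sum_{s\geq1}\tau_s(x_s-x_{s-1})^2\lesssim\cE(\psi)
\]
for all real $\psi\in C_0$. Hence~\eqref{eq:capacity} fails.

\emph{Step 3: a counterexample for $\alpha+p\leq2$.} Here $\alpha<1$ and $\gamma:=(1-\alpha)/(p-1)\geq1$. Put $\delta:=(1-\alpha)/p$. Let $\mu_{2^i}:=2^{i(1-\alpha)/q}$ for $i\geq1$, and $\mu_n:=0$ for all other $n$. Then $T_{2^i}\asymp2^{-i\delta}$. For $2^{i-1}<k\leq2^i$, we have $T_{2^{i+1}}\lesssim a_{2^i-k}\mu_{2^i}$, and therefore
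\[
h_k\asymp(a_{2^i-k}\mu_{2^i})^{1/(p-1)}\asymp2^{i\delta}(2^i-k+1)^{-\gamma}.
\]
Thus $H_{2^i}\asymp\lambda_i2^{i\delta}$, where $\lambda_i:=1$ if $\gamma>1$ and $\lambda_i:=i$ if $\gamma=1$. It follows that $\beta_i\asymp\lambda_i^p2^{i(2-\alpha-p)}$. In both cases $\sum1/\beta_i<\infty$, so~\eqref{B1} fails.

Now let $\chi_j$ be the indicator of $[1,2^j]$. For $i\leq j$, only pairs with $k\leq2^i$ and $n\geq2^{j+1}$ contribute to $B_{ij}$. Hence $B_{ij}\lesssim H_{2^i}T_{2^{j+1}}\lesssim i\,2^{-(j-i)\delta}$. So~\eqref{eq:goal} holds with $z_j=1/j$, and $\rho(\g)$ is critical.

\medskip
ii) \emph{Non-attainability.} Attainability means that $Q(f)=0$ for some $0\neq f\in\ell^p(\N)$. Suppose this holds. By~\eqref{eq:identity} and the strict convexity of $|\cdot|^p$ on $\C$, the sequence $f$ vanishes where $h$ does, and $\varphi$ is constant on $[1,n]$ whenever $\mu_n>0$. So $f$ is a nonzero multiple of $h$, and $h\in\ell^p(\N)$. Conversely, if $h\in\ell^p(\N)$, then $Q(h)=0$.

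Inequality~\eqref{eq:knopp} gives $\sum w_n/n=\sum n^{-\alpha p}\g_n^p\lesssim\sum h_n^p$. For $\alpha>1/p$, the reverse bound follows from Lemma~\ref{lem:est}\,d).

\medskip
iii) \emph{Optimality near infinity.} By Lemma~\ref{lem:extend}, this property fails if and only if there is $M$ such that $\|f\|_p^p\lesssim Q(f)$ for all $0\leq f\in C_0^M$. By Theorem~\ref{thm:1}, the last condition is equivalent to
\begin{equation}\label{eq:gap}
\sum_{k}h_k^p\psi_k^2\lesssim\cE(\psi)\qquad\text{for all }0\leq\psi\in C_0^M .
\end{equation}

\emph{Step 1: the first claim.} The functional $\sqrt{\cE}$ is a seminorm, and the choice $c=0$ shows that $\cE(\psi)\leq\sum h_k^p\psi_k^2$. Theorem~\ref{thm:1} therefore gives
\begin{equation}\label{eq:cut}
Q(\mathbf 1_{[M,\infty)}f)\lesssim Q(f)+\sum_{k<M}f_k^p,\qquad0\leq f\in C_0 .
\end{equation}
Suppose that $\rho(\g)$ is critical but not optimal near infinity. Along a null sequence, the right-hand side of~\eqref{eq:cut} is bounded, and hence so is $\|\mathbf 1_{[M,\infty)}f^N\|_p$. Fatou's lemma gives $h\in\ell^p(\N)$, so $\rho(\g)$ is attainable.

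From now on, let $\alpha>1/p$. By Lemma~\ref{lem:est}\,d), condition~\eqref{B3} fails if and only if
\begin{equation}\label{eq:dich}
\sum_{l\leq j}\beta_l\lesssim\beta_j\ \text{ for all }j,\qquad\text{or}\qquad\sum_{l\geq j}\beta_l\lesssim\beta_j\ \text{ for all }j.
\end{equation}

\emph{Step 2: \eqref{eq:gap} implies \eqref{eq:dich}.} Let $e_l:=(\sum_{2^l<k\leq2^{l+1}}h_k^p)^{1/p}$. For $j>i$ and $2^i\geq M$, apply~\eqref{eq:gap} to $\chi_j-\chi_i$, with the piecewise linear cut-offs used above. By~\eqref{eq:Bij},
\[
\sum_{i<l<j}e_l^p\lesssim B_{ii}+B_{jj}\lesssim\beta_i+\beta_j .
\]
H\"older's inequality gives $\beta_{l+1}^{1/p}\leq2^{-1/q}(\beta_l^{1/p}+e_l)$. Taking $\ell^p$-norms over $i<l<j$ and using $2^{-1/q}<1$, we get
\[
\sum_{l=i+1}^{j}\beta_l\lesssim\beta_{i+1}+\sum_{i<l<j}e_l^p\lesssim\beta_i+\beta_j .
\]
If $\inf_j\beta_j>0$, fixing $i$ gives the first alternative in~\eqref{eq:dich}. Otherwise, letting $j\to\infty$ along a subsequence with $\beta_j\to0$ gives the second. The finitely many omitted indices affect only the constants.

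\emph{Step 3: \eqref{eq:dich} implies \eqref{eq:gap}.} If $\mu$ is finitely supported, so is $h$, and~\eqref{eq:gap} is trivial for large $M$. Otherwise all $\tau_s$ are positive. We take $M=2$, so that $x_0=\psi_1=0$. By~\eqref{eq:stationary},
\[
\sum_kh_k^p\psi_k^2=\cE(\psi)+\sum_{n\geq2}\mu_n\g_n(\E_n\psi)^2 .
\]
Let $n\geq2$ and $s=s(n)$. Lemma~\ref{lem:est}\,d) and~\eqref{eq:stop} give $\g_n\lesssim n^{\alpha-1}H_{k_s}$. By Jensen's inequality and~\eqref{eq:kernel},
\[
\g_n(x_s-\E_n\psi)^2\lesssim n^{\alpha-1}\sum_{k\leq k_s}h_k(\psi_k-\E_n\psi)^2\lesssim\sum_{k\leq n}a_{n-k}h_k(\psi_k-\E_n\psi)^2 .
\]
Since also $\sum_{n:\,s(n)=s}\mu_n\g_n\lesssim\tau_s$, we obtain $\sum h_k^p\psi_k^2\lesssim\cE(\psi)+\sum\tau_sx_s^2$. By Lemma~\ref{lem:chain}, it remains to show that
\begin{equation}\label{eq:chainhardy}
\sum_{s\geq1}\tau_sx_s^2\lesssim\sum_{t\geq1}\tau_td_t^2,\qquad d_t:=x_t-x_{t-1}.
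\end{equation}

If there are only finitely many $k_s$, this is clear from $x_0=0$. Suppose there are infinitely many. In the first alternative of~\eqref{eq:dich}, the partial sums of $\beta$ grow geometrically, so there is $\theta\in(0,1)$ with $\beta_i\lesssim\theta^{j-i}\beta_j$ for $i\leq j$. Lemma~\ref{lem:chain} then gives $\tau_s\lesssim\theta^{t-s}\tau_t$ for $t>s$, and we write $x_s=-\sum_{t>s}d_t$. In the second alternative, the tails decay geometrically, so $\beta_j\lesssim\theta^{j-i}\beta_i$ for $i\leq j$. Then $\tau_s\lesssim\theta^{s-t}\tau_t$ for $t\leq s$, and we write $x_s=\sum_{t\leq s}d_t$. In both cases,
\[
\sqrt{\tau_s}\,|x_s|\lesssim\sum_{t\geq1}\theta^{|s-t|/2}\sqrt{\tau_t}\,|d_t|.
\]
Young's convolution inequality gives~\eqref{eq:chainhardy}.\qed

\subsection{Proof of Theorem~\ref{thm:4}}

i) Let $h:=\nabla^{\ell}\g$. If $h_n\to\lambda\in[-\infty,\infty]$, then $\ell!\,\g_n/n^{\ell}\to\lambda$, by $\ell$ applications of the Stolz--Ces\`aro theorem. For a potential of order $\ell\geq1$, we have $L\g=\mu\geq0$ and $h_n^{p-1}\lesssim T_n\to0$. So the two conditions are necessary.

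Conversely, assume them and put $v:=|h|^{p-1}\operatorname{sgn}h$. Since $\nabla_*^{\ell}v\geq0$, the sequence $\nabla_*^{\ell-1}v$ is monotone, and hence eventually nonnegative or eventually nonpositive. Repeating this argument, we find that $v$ is eventually monotone. Thus $h$ has a limit $\lambda$, and $\liminf\g_n/n^{\ell}=0$ forces $\lambda=0$. Lemma~\ref{lem:riesz} gives $v=G^*\mu$ with $\mu=L\g$. Here $G^*\mu_1=v_1<\infty$, and $\mu\neq0$ because $\g\neq0$. So $\g$ is a potential.

ii) Necessity follows from Theorems~\ref{thm:2} and~\ref{thm:3}. Conversely, let $\g$ be a positive solution satisfying~\eqref{B1}. Then $\liminf\g_n/n^{\ell}=0$, since otherwise $1/(nw_n)\lesssim n^{-2}$. By i), $\g$ is a potential and $\rho=\rho(\g)$. Theorems~\ref{thm:1} and~\ref{thm:3} complete the proof.\qed

\subsection{Proof of Theorem~\ref{thm:5}}

Let $h_n:=\Gamma(n-1/p)/\Gamma(n)$ and $v:=h^{p-1}$. Since $\sum h_nz^{n-1}=\Gamma(1/q)(1-z)^{-1/q}$, we have
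\[
\g_n:=Gh_n=\frac{\Gamma(n+\alpha-1/p)}{\kappa\,\Gamma(n)},\qquad\rho^{(\alpha,p)}=\frac{\nabla_*^{\alpha}v}{\g^{p-1}}.
\]
Write $v_n=b_nY_n$, where
\[
b_n:=\frac{\Gamma(n)}{\Gamma(n+1/q)}=\frac1{\Gamma(1/q)}\int_0^1x^{n-1}(1-x)^{1/q-1}\dd x .
\]
Then $Y_n\to1$, and Frullani's formula gives
\[
\log\frac{Y_n}{Y_{n+1}}=(p-1)\log\frac{n}{n-1/p}-\log\frac{n+1/q}{n}
=\int_0^{\infty}e^{-nt}\,\frac{(p-1)(e^{t/p}-1)-(1-e^{-t/q})}{t}\dd t .
\]
The numerator is positive, because $(p-1)(e^{t/p}-1)>t/q>1-e^{-t/q}$. Summing over the indices from $n$ on, we find that $\log Y_n=\int y^{n-1}\dd\nu_0(y)$ for a finite positive measure $\nu_0\neq0$ on $(0,1)$. Expanding the exponential, we get $Y_n=\int y^{n-1}\dd\nu(y)$ for a finite measure $\nu\geq\nu_0$ on $(0,1]$. Since $1-xy>1-x$ for $y<1$,
\[
\nabla_*^{\alpha}v_n=\frac1{\Gamma(1/q)}\iint(xy)^{n-1}(1-xy)^{\alpha}(1-x)^{1/q-1}\dd x\dd\nu(y)>Y_n\,\frac{\kappa\,\Gamma(n)}{\Gamma(n+\alpha+1/q)}>0 .
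\]
As $v_n\to0$, Lemma~\ref{lem:riesz} shows that $\g$ is a potential. We have $w_n\to\kappa^{-p}$, so $\rho^{(\alpha,p)}=\rho(\g)$ is optimal by Theorem~\ref{thm:3}.

The function $A(x):=\Gamma(x)/\Gamma(x+\alpha)$ is log-convex, being a multiple of a beta integral, and $n=\frac1q(n-\frac1p)+\frac1p(n+\frac1q)$. The last display therefore gives
\[
\rho_n^{(\alpha,p)}>\kappa^pA(n-1/p)^{p-1}A(n+1/q)\geq\kappa^pA(n)^p .
\]
This is the asserted bound.\qed

\section{Two further families of Hardy--Rellich--Birman weights}\label{sec:families}

\subsection{An optimal weight with the sharp second term}

The Rellich weights of~\cite{HY}, \cite{SW1}, and~\cite{SW2} have, in the indexing used there, expansions $\frac9{16}n^{-4}+cn^{-5}+\dots$ with $c=15/16$, $3/2$, and $27/16$, respectively. Since~\eqref{eq:expansion} is no longer required, we can exceed every such term and reach the best possible one. The constant is the discrete counterpart of those in the continuous logarithmic refinements of integer order, see~\cite{Ba}. Put
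\[
\Lambda_n:=1+\log n,\qquad\sigma^2:=\sum_{j=0}^{\infty}\left[\frac1{(j+1/q)^2}-\frac1{(j+\alpha+1/q)^2}\right].
\]

\begin{prop}
Let $\alpha>0$ and $p>1$, and let $\g$ be the potential with charge $\mu_n=n^{-\alpha-1/q}\Lambda_n^{1/q}$. Then $\rho(\g)$ is optimal and
\begin{equation}\label{eq:log}
\rho_n(\g)=\frac{\kappa^p}{n^{\alpha p}}\left[1+\frac{\sigma^2}{2q\log^2n}+O\Bigl(\frac1{\log^3n}\Bigr)\right],\qquad n\to\infty .
\end{equation}
Every weight $\tilde\rho$ satisfies $\liminf_{n\to\infty}(\kappa^{-p}n^{\alpha p}\tilde\rho_n-1)\log^2n\leq\sigma^2/(2q)$.
\end{prop}

For $\alpha=p=2$, the two leading terms are $\frac9{16}n^{-4}+\frac58n^{-4}\log^{-2}n$.

\begin{proof}
Let $m_i$ be the $i$th moment of $-\log x$ with respect to the probability density $\kappa\,x^{1/q-1}(1-x)^{\alpha-1}/\Gamma(\alpha)$ on $(0,1)$. Differentiating the logarithm of the beta integral twice gives $m_2-m_1^2=\sigma^2$. For each $b\in\R$, we have
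\begin{align*}
\sum_{k\geq n}a_{k-n}k^{-\alpha-1/q}\Lambda_k^b&=\frac{\Lambda_n^b}{\kappa\,n^{1/q}}\left[1+\frac{bm_1}{\Lambda_n}+\binom b2\frac{m_2}{\Lambda_n^2}+O(\Lambda_n^{-3})\right],\\
\sum_{k\leq n}a_{n-k}k^{-1/p}\Lambda_k^b&=\frac{n^{\alpha-1/p}\Lambda_n^b}{\kappa}\left[1-\frac{bm_1}{\Lambda_n}+\binom b2\frac{m_2}{\Lambda_n^2}+O(\Lambda_n^{-3})\right].
\end{align*}
To see this, put $x=n/k$ in the first sum and $x=k/n$ in the second. Discard the terms with $x\notin[n^{-1/4},1-n^{-1/4}]$, replace $a_j$ by $j^{\alpha-1}/\Gamma(\alpha)$, and replace the sum by an integral. Each step causes a relative error $O(n^{-\delta})$ for some $\delta>0$. On the remaining range, $\Lambda_k=\Lambda_n\mp\log x$ with $|\log x|\leq\Lambda_n/4$, and Taylor's formula gives the two expansions.

The first expansion with $b=1/q$ yields
\[
h_n=\frac{\Lambda_n^{1/p}}{\kappa^{q-1}n^{1/p}}\left[1+\frac{m_1}{p\Lambda_n}-\frac{m_2+(p-2)m_1^2}{2p^2\Lambda_n^2}+O(\Lambda_n^{-3})\right].
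\]
Applying the second expansion to each term, including the error, we get
\[
\g_n=\kappa^{-q}n^{\alpha-1/p}\Lambda_n^{1/p}\left[1-\frac{\sigma^2}{2p\Lambda_n^2}+O(\Lambda_n^{-3})\right].
\]
This proves~\eqref{eq:log}. It also shows that $w_n\asymp\Lambda_n$, so~\eqref{B1} and~\eqref{B2} hold and $\rho(\g)$ is optimal.

Suppose that a weight $\tilde\rho$ violates the last claim. Then there are $\varepsilon>0$ and $M$ with $\tilde\rho_n\geq\rho_n(\g)+\varepsilon n^{-\alpha p}\Lambda_n^{-2}$ for $n\geq M$. By Lemma~\ref{lem:extend},
\[
Q(f)\geq\varepsilon\sum_nn^{-\alpha p}\Lambda_n^{-2}|Gf_n|^p,\qquad f\in C_0^M.
\]
Insert $f=\mathbf 1_{[M,\infty)}f^N$ for a null sequence $f^N$. By~\eqref{eq:cut} and Fatou's lemma, the series converges for $f=\mathbf 1_{[M,\infty)}h$. But for this $f$ we have $Gf_n=\g_n-O(n^{\alpha-1})\sim\g_n$, so the terms are eventually comparable to $1/(n\Lambda_n)$. This is a contradiction.
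\end{proof}

\subsection{A conjectured family of weights}

Let $\alpha=\ell\in\N$, and put
\[
R(x):=\prod_{j=1}^{\ell-1}(x-j),\qquad F(x):=x^{1/q}R(x),\qquad\tilde\g_n:=F(n+\ell-1),\qquad\tilde\rho^{(\ell,p)}:=\frac{L\tilde\g}{\tilde\g^{p-1}}.
\]
For $p=2$, this is the explicit optimal weight of~\cite{SW1}. In~\cite{SW2}, its optimality is proved in special cases and conjectured for all $\ell$ and $p$. Theorem~\ref{thm:4} reduces the question to the sign of $\tilde\rho^{(\ell,p)}$, and the sign can be negative.

\begin{prop}
The sequence $\tilde\rho^{(\ell,p)}$ is an optimal weight if and only if it is nonnegative. For every sufficiently large $\ell$, there is $p_\ell>1$ such that $\tilde\rho_2^{(\ell,p)}<0$ for $1<p<p_\ell$.
\end{prop}

\begin{proof}
The first claim follows from Theorem~\ref{thm:4}, since $w_n\to1$.

As $F$ vanishes at $0,\dots,\ell-1$, we have $\nabla^{\ell}\tilde\g_{x+1}=(-1)^{\ell}\nabla_*^{\ell}F(x)$. The operator $\nabla_*^{\ell}$ annihilates $R$. So, for fixed $\ell$ and $x\in\N$, as $p\to1$,
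\[
q\,\nabla^{\ell}\tilde\g_{x+1}=J(x)+O(p-1),\qquad J:=(-1)^{\ell}\nabla_*^{\ell}(R\log).
\]
We show below that $J>0$. It follows that
\[
q^{p-1}L\tilde\g_2=(p-1)\,(\nabla_*^{\ell}\log J)(1)+O\bigl((p-1)^2\bigr),
\]
and it suffices to prove that $(\nabla_*^{\ell}\log J)(1)<0$ for large $\ell$.

We have $\log x=\int_0^{\infty}(\frac1{1+t}-\frac1{x+t})\dd t$. Moreover, $(R(x)-R(-t))/(x+t)$ is a polynomial in $x$ annihilated by $\nabla_*^{\ell}$. Writing $1/(x+t)=\int_0^1y^{x+t-1}\dd y$, we obtain
\[
J(x)=\int_0^1y^{x-1}(1-y)^{\ell}\int_0^{\infty}y^t\prod_{j=1}^{\ell-1}(t+j)\dd t\dd y>0 .
\]
The inner integral is the $(\ell-1)$th derivative of $y^{\ell-1}/(-\log y)$. The function $1/(1-y)+1/\log y$ is analytic off $(-\infty,0]$, is bounded near $0$, and vanishes at infinity. Cauchy's formula therefore gives the classical representation
\[
\frac1{-\log y}=\frac1{1-y}-\int_0^{\infty}\frac{\dd\omega(\xi)}{1+\xi y},\qquad\dd\omega(\xi):=\frac{\dd\xi}{\xi(\pi^2+\log^2\xi)}.
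\]
Here $\omega$ is a probability measure with $\omega((0,1))=1/2$. The $(\ell-1)$th derivative of $y^{\ell-1}/(1+\xi y)$ is $(\ell-1)!\,(1+\xi y)^{-\ell}$. Consequently,
\[
\frac{J(x)}{(\ell-1)!}=\int_0^1y^{x-1}\bigl(1-\Phi(y)\bigr)\dd y,\qquad\Phi(y):=\int_0^{\infty}\Bigl(\frac{1-y}{1+\xi y}\Bigr)^{\ell}\dd\omega(\xi).
\]
The function $\Phi$ decreases from $1$ to $0$. Integration by parts gives
\[
\frac{xJ(x)}{(\ell-1)!}=1-P(x),\qquad P(x):=\int_0^1y^x|\Phi'(y)|\dd y\in(0,1).
\]
Thus $\log J(x)=\log(\ell-1)!-\log x-\sum_{m\geq1}P(x)^m/m$. Each $P^m$ is a moment sequence of a positive measure on $[0,1]$, so $\nabla_*^{\ell}P^m\geq0$. Keeping only $m=1$ and using Frullani's formula for $\log x$, we get
\[
(\nabla_*^{\ell}\log J)(1)\leq\int_0^1\frac{(1-y)^{\ell}}{-\log y}\dd y-\int_0^1y(1-y)^{\ell}|\Phi'(y)|\dd y .
\]
Split the first integral at $y=\ell^{-1/2}$, and use $-\log y\geq1-y$ on the upper part. In the second integral, the range $\xi<1$ alone gives $|\Phi'(y)|\geq\frac{\ell}2(1-y)^{2\ell}$. Hence
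\[
(\nabla_*^{\ell}\log J)(1)\leq\frac2{\ell\log\ell}+\frac{e^{-\sqrt{\ell}}}{\ell}-\frac{\ell}{2(3\ell+1)(3\ell+2)},
\]
which is negative for large $\ell$.
\end{proof}

\appendix
\section{Proofs of Lemmas~\ref{lem:jensen} and~\ref{lem:riesz}}

\subsection{Proof of Lemma~\ref{lem:jensen}}

For $x,y\geq0$, let $K(x,y):=x^p-y^p-py^{p-1}(x-y)\geq0$. The quotient $K(x,1)/(x^{p/2}-1)^2$ is positive and continuous for $x\neq1$. It tends to $2/q$ as $x\to1$, and to $1$ as $x\to\infty$. By homogeneity, $K(x,y)\asymp(x^{p/2}-y^{p/2})^2$ for all $x,y\geq0$. Therefore
\[
\E X^p-(\E X)^p+K(\E X,y)=\E K(X,y)\asymp\E(X^{p/2}-y^{p/2})^2 .
\]
Minimizing both sides over $y\geq0$ proves the lemma.\qed

\subsection{Proof of Lemma~\ref{lem:riesz}}

First let $\alpha\leq1$. Then $\nabla_*^{\alpha}=I-S$, where $Sv_n=\sum_{j\geq1}\pi_jv_{n+j}$ with $\pi_j\geq0$ and $\sum\pi_j=1$. We have
\[
v=\sum_{i<N}S^i\mu+S^Nv,\qquad|S^Nv_n|\leq\sup_{k\geq n+N}|v_k|\to0\quad(N\to\infty).
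\]
The coefficients of $\sum_{i\geq0}S^i$ have the generating function $(1-z)^{-\alpha}$. By monotone convergence, $v=G^*\mu$. In particular, $v\geq0$.

In general, write $\alpha=m\delta$ with $m\in\N$ and $\delta\leq1$. The coefficients of $\nabla_*^{\delta}$ are summable, so this operator preserves sequences tending to zero, and $\nabla_*^{\alpha}=(\nabla_*^{\delta})^m$ on them. Apply the first part successively to $(\nabla_*^{\delta})^{m-1}v,\dots,\nabla_*^{\delta}v,v$, and combine the resulting formulas by Tonelli's theorem.\qed

\end{document}
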